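# Exact wandering exponents of directed walks on aperiodically layered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the gap at the top of the transfer-matrix spectrum, and the transverse fluctuations of a directed walk, on two infinite families of aperiodically layered lattices. The results are proved for all couplings. The $\ln^2t$ law proposed by Iglói and Turban holds for the period-doubling sequence. It fails for the three-folding and paper-folding sequences, where the powers of $\ln t$ are $\ln3/\ln2$ and $1.3127\ldots$ Other sequences give a dense set of powers, or a faster regime in which the logarithm of the displacement grows as $\sqrt{\ln t}$.

---

The directed walk (DW) is the simplest model of an interface or flux line in two dimensions. On a layered lattice its transfer matrix also contains the fermion spectrum of the layered Ising model (IM) [1]. The center of the spectrum governs the IM, and the top governs the walk.

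For substitution sequences the IM is well understood, through Luck's criterion [3] and the general renormalization scheme of Hermisson, Grimm and Baake [4]. Less is known about the walk. Fibonacci layers give power laws [5]. For the period-doubling, three-folding and paper-folding sequences, Iglói and Turban [1] inferred from the renormalization flow a gap $\exp(-CL^\sigma)$, with $\sigma=1/2$ in all three cases, and hence a displacement $\ln^2t$ as in Sinai's model [6]. Their period-doubling argument is expanded in Ref. [2]. The closest rigorous work concerns the period-doubling spectrum [7] and solutions growing like $e^{c\sqrt L}$ at special energies of the Thue–Morse chain [8]. We know of no proof of the laws of Ref. [1], and of no rule giving $\sigma$ for other sequences.

In this Letter we solve the problem for every primitive two-letter substitution of constant length whose two images differ in one position ("one-hole" sequences), and for all of the uncountably many paper-folding sequences. *The exponent $\sigma$ is not universal, and two of the three values in Ref. [1] must be corrected.*

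Layer $k\in\mathbb Z$ is a dimer, that is, two sites joined by a bond $J_k$. Neighboring dimers are joined by a bond $h>0$. The transfer matrix $T$ is symmetric and tridiagonal, with zero diagonal and these bonds as entries. The $J_k$ follow a sequence $f_k\in\{A,B\}$, and we name the letters so that $J_A>J_B>0$.

Let $\Lambda_*$ be the top of the spectrum of $T$. A *window* $I$ is a set of $L$ consecutive sites. The restriction $T_I$ has eigenvalues $\Lambda_1>\Lambda_2>\cdots$, and we put $\varepsilon(I)=\Lambda_*-\Lambda_1>0$. A walk of $t$ steps from $x$ is weighted by the product of its bonds, divided by $Z_t(x)=\sum_yT^t(x,y)$. Let $\Delta(t)^2$ be $\langle[X(t)-X(0)]^2\rangle$ averaged over the starting points in any window of $t^2$ sites.

We write $\lesssim$ and $\asymp$ for bounds up to positive constants. These constants, like $c$ and $C$, may depend on the sequence and the couplings, but not on lengths, times, positions or the number of decimations. We prove that for large $L$ and $t$

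$$\ln\frac1{\varepsilon(I)}\asymp\ln\frac1{\Lambda_1-\Lambda_2}\asymp\Phi(L),\qquad \Phi(\Delta(t))\asymp\ln t, \tag{1}$$

with $\Phi$ as follows. The integer $m$ is defined in Eq. (10), and $\rho=1.6956\ldots$ is the real root of $\rho^3=\rho^2+2$.

| Sequence | $\Phi(L)$ | Displacement |
|---|---|---|
| one-hole, length $b$, $m\ge2$ | $L^{\ln m/\ln b}$ | $\Delta\asymp(\ln t)^{\ln b/\ln m}$ |
| one-hole, $m=1$ | $\ln^2L$ | $\ln\Delta\asymp\sqrt{\ln t}$ |
| period-doubling | $L^{1/2}$ | $\Delta\asymp\ln^2t$ |
| three-folding | $L^{\ln2/\ln3}$ | $\Delta\asymp(\ln t)^{\ln3/\ln2}$ |
| regular paper-folding | $L^{\ln\rho/\ln2}$ | $\Delta\asymp(\ln t)^{\ln2/\ln\rho}$ |
| any paper-folding | Eq. (19) | between the powers $\ln2/\ln\rho$ and $2$ of $\ln t$ |

Our tool is the decimation of Ref. [1], carried out at the single energy $\Lambda_*$, where positivity is available. For $\Lambda\ge\Lambda_*$ the matrix $G_I=(\Lambda-T_I)^{-1}=\sum_sT_I^s/\Lambda^{s+1}$ is positive definite, and its entries are positive and increase with $I$. The entry joining the two ends of $I$ is

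$$g_I(\Lambda)=\Pi_I/\det(\Lambda-T_I), \tag{2}$$

where $\Pi_I$ is the product of the bonds in $I$. Unless stated otherwise, $\Lambda=\Lambda_*$. Since $\Lambda_*-T_I$ stays positive when a site is added to $I$, the first and last diagonal entries of $G_I$ are $\lesssim1$. Hence $g_I\lesssim1$.

Fix an integer $b\ge2$. The dimers with $k$ divisible by $b^n$ are the *level-$n$ dimers*, and the stretches between them are the *level-$n$ blocks*. Let $H_n$ be the Schur complement of $\Lambda_*-T$ obtained by eliminating these blocks. Our sequences have at most two kinds of block at each level. Therefore $H_n\ge0$, and $0$ belongs to its spectrum. Its off-diagonal entries are $-J_k$ on the dimers and $-h^2g_W$ across a block $W$. We call $h^2g_W$ the *hopping*; at level 0 the hopping is $h$.

The $2\times2$ submatrix of $H_n$ on a dimer is the Schur complement for the window made of that dimer and its two adjacent blocks. It is thus positive definite, with diagonal entries in $[J_B^2/\Lambda_*,\Lambda_*]$. Let $D$ be its determinant. Extending its lowest eigenvector into the blocks by solving $(\Lambda_*-T)\psi=0$ gives a test vector, so

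$$\varepsilon\lesssim D \tag{3}$$

for this window and for every window containing it.

We first reduce Eq. (1) to two estimates. Let $\Phi$ be increasing, with $\Phi(2L)\lesssim\Phi(L)$ and $\Phi(L)\gtrsim\ln^2L$. Let $\tau_j$ be the smallest hopping at level $j$. Suppose that, for large $n$ and all large windows,

$$\sum_{j\le n}(1+|\ln\tau_j|)\lesssim\Phi(b^n),\qquad \ln\frac1{\varepsilon(I)}\gtrsim\Phi(L). \tag{4}$$

Consider the gaps. Let $\varphi>0$ be the normalized top eigenvector of $T_I$, so that $(\Lambda_*-T_I)\varphi\ge0$. If $x,y\in I$ are the two neighbors of a level-$j$ block, positivity of its Green function gives $\Lambda_*\varphi(y)\ge\tau_j\varphi(x)$. On a dimer, similarly, $\Lambda_*\varphi(y)\ge J_B\varphi(x)$. Any two sites of $I$ are joined by a route through at most $2b$ blocks of each level $j$ with $b^j\le L$, together with the adjacent dimers. Hence

$$\min\varphi\ge e^{-C\Phi(L)}. \tag{5}$$

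Positivity of $\Lambda_*-T$ on the span of $\varphi$ and a site next to $I$ gives $\varepsilon\gtrsim(\min\varphi)^2$. Write the normalized second eigenvector as $\varphi\eta$. Then $\eta$ changes sign and $\max|\eta|\ge1$, so the standard ground-state representation gives

$$\Lambda_1-\Lambda_2=\sum_xT_{x,x+1}\varphi(x)\varphi(x+1)[\eta(x+1)-\eta(x)]^2\gtrsim\frac{(\min\varphi)^2}{L}.$$

Conversely, applying Eq. (4) to two non-adjacent subwindows of length $\lfloor L/3\rfloor$ gives $\Lambda_*-\Lambda_2\le e^{-c\Phi(L)}$. This proves the first part of Eq. (1).

For the walk, choose a window containing $x$ with $\varepsilon\le1/t$ and $\Phi(L)\asymp\ln t$. By Eq. (5),

$$Z_t(x)\ge\Lambda_1^t\varphi(x)\ge t^{-C}\Lambda_*^t. \tag{6}$$

Also $Z_s(y)\le\sqrt{2s+1}\,\Lambda_*^s$. Put $z=\Lambda_*(1+1/t)$. The probability that the walk visits $y$ is at most

$$\sum_{s\le t}\frac{T^s(x,y)Z_{t-s}(y)}{Z_t(x)}\le t^C(z-T)^{-1}(x,y)\lesssim t^{C+2}g_I(z)\lesssim t^{C+3}\varepsilon(I),$$

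where $I$ is the window strictly between $x$ and $y$. The second step splits a path at its first visit to $y$ and at its last earlier visit to $x$, and bounds both diagonal Green functions by $1/(z-\Lambda_*)$. The third uses $g_I(z)\le g_I(\Lambda_*)\,\varepsilon(I)/(z-\Lambda_*)$, which follows from Eq. (2). There is therefore a length $\ell_+$, with $\Phi(\ell_+)\asymp\ln t$, which the walk exceeds with probability at most $t^{-2}$. Thus $\Delta\lesssim\ell_+$, even without averaging over the starting point.

For the lower bound, choose $\ell_-$ with $\Phi(\ell_-)\asymp\ln t$ such that every window of $\ell_-$ sites has $\varepsilon\ge t^{-1/2}$. Let $I$ have $N=t^2$ sites, and delete every $(\ell_-+1)$th site. By interlacing and the symmetry of the spectrum, $T_I$ has at most $\kappa=2N/\ell_-$ eigenvalues of modulus above $\Lambda_*-t^{-1/2}$. By Eq. (6), the substochastic matrix $P(x,y)=T_I^t(x,y)/Z_t(x)$ then differs from a matrix of rank at most $\kappa$ by entries of size $t^Ce^{-c\sqrt t}$.

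Take points $x_i\in I$ spaced by $2\ell+1$, and set $Q_{ij}=\sum_{|y-x_j|\le\ell}P(x_i,y)$. Then $Q$ is substochastic. It equals a matrix of rank at most $\kappa$ plus an error whose absolute row sums are below $1/N$. The eigenvalues of the low-rank matrix have modulus at most 2, so ${\rm tr}\,Q\le2\kappa+1$.

Sum this bound over the $2\ell+1$ offsets of the points. For all but $2t$ starting points, $P(x,\cdot)$ is the true law of $X(t)$. The averaged probability that $|X(t)-X(0)|\le\ell$ is therefore at most

$$\frac{(2\ell+1)(2\kappa+1)+2t}{N}.$$

For $\ell=\lfloor\ell_-/20\rfloor$ and large $t$ this is below $1/2$. Hence $\Delta\gtrsim\ell_-$, and Eq. (1) follows. It remains to establish Eq. (4) for each family.

***One-hole sequences.*** Squaring a one-hole substitution if necessary, and conjugating it, which preserves its subwords [9], we bring it to the form $A\to wA$, $B\to wB$. The word $w$ has $b-1$ letters and, by primitivity, contains both $A$ and $B$. We may take $f_{bk+i}=w_i$ for $0<i<b$, $f_{bk}=f_k$ and $f_0=A$.

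The level-$n$ dimers again carry the sequence $f$, and all level-$n$ blocks are equal. So $H_n$ has one hopping $h_n$, and diagonal entries $\alpha_n,\beta_n$ on left and right sites. Rescaling the left and right amplitudes by reciprocal, bounded factors turns $H_n$ into $\sqrt{\alpha_n\beta_n}-T$, with $h$ replaced by $h_n$. Since $0$ is the bottom of its spectrum,

$$\sqrt{\alpha_n\beta_n}=\Lambda_*(h_n),\qquad h_{n+1}=F(h_n),\qquad F(h)=h^2g_w(\Lambda_*(h)). \tag{7}$$

This flow can be controlled globally. Write $h'=F(h)$, and let $G_1,G_2$ be the first and last diagonal entries of $G_w$. Since $g_w^2\le G_1G_2$,

$$\Lambda_*(h')=\sqrt{(\Lambda_*(h)-h^2G_1)(\Lambda_*(h)-h^2G_2)}\le\Lambda_*(h)-h^2\sqrt{G_1G_2}\le\Lambda_*(h)-h'.$$

The function $\Lambda_*(h)$ is nondecreasing and 1-Lipschitz. Hence $h'\le h-h'$, that is,

$$F(h)\le h/2\qquad\text{for all }h>0. \tag{8}$$

Every initial condition thus flows to $h=0$, and only the behavior of $F$ near $0$ is needed.

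At $h=0$ the top eigenspace is spanned by the symmetric states of the $A$ dimers. To first order in $h$, adjacent $A$ dimers are coupled by $h/2$. Let $r$ be the length of the longest run of $A$'s in the cyclic word $wA$, which is also the longest run in $f$. Put $\theta=\pi/(r+1)$. Degenerate perturbation theory gives

$$\Lambda_*(h)=J_A+h\cos\theta+O(h^2). \tag{9}$$

Close $wA$ into a ring of $2b$ sites, with a phase $e^{i\chi}$ on one of the bonds $h$ attached to the final dimer. We call that dimer the *hole*. Let $T^\chi$ be the resulting Hermitian matrix and $\Lambda_\chi$ its top eigenvalue. By Rellich's theorem [10], $\Lambda_\theta$ agrees for small $h>0$ with a function analytic at $h=0$. We can therefore define an integer $m$ by

$$\det(\Lambda_\theta-T_w)\asymp h^{\,b-m},\qquad h\to0. \tag{10}$$

This is a finite algebraic computation. We claim that

$$F(h)\asymp h^m,\qquad h\to0. \tag{11}$$

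To prove this, write $\det(\Lambda-T^\chi)=\Pi\,[S(\Lambda)-2\cos\chi]$, where $\Pi$ is the product of the bonds of the ring and the polynomial $S$ does not depend on $\chi$. Eliminating $w$ at $\Lambda=\Lambda_*(h)$ leaves a $2\times2$ matrix with determinant $\Lambda_*(h')^2-|J_A+h'e^{i\chi}|^2$. With Eqs. (2) and (9) this gives

$$S(\Lambda_*(h))=\frac{\Lambda_*(h')^2-J_A^2-h'^2}{J_Ah'}=2\cos\theta+O(h),$$

whereas $S(\Lambda_\theta)=2\cos\theta$. For small $h$ and $\chi=\pi$ the $2\times2$ matrix is positive definite, so $\Lambda_*>\Lambda_\pi$.

The polynomial $S+2$ has only real zeros, the largest being $\Lambda_\pi$. Hence $\Lambda_\theta>\Lambda_\pi$, and $(S+2)/(\Lambda-\Lambda_\pi)$ is increasing for $\Lambda>\Lambda_\pi$. It follows that $(\Lambda_*-\Lambda_\pi)/(\Lambda_\theta-\Lambda_\pi)$ lies between 1 and $[S(\Lambda_*)+2]/[S(\Lambda_\theta)+2]=1+O(h)$.

Every eigenvalue $\mu_i$ of $T_w$ is at most $\Lambda_\pi$, because $T_w$ is a principal submatrix of $T^\pi$. Thus $(\Lambda_*-\mu_i)/(\Lambda_\theta-\mu_i)=1+O(h)$ for every $i$. Since $h^2\Pi_w\asymp h^b$, Eq. (2) now yields Eq. (11).

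By Eq. (8), $m\ge1$. If $w$ contains $n_B$ letters $B$, then $b-1-n_B$ of the $\mu_i$ lie within $O(h)$ of $\Lambda_\theta$, and the others stay at a distance of order one. So $m\le1+n_B<b$.

For $m\ge2$, Eqs. (8) and (11) give $\ln(1/h_n)\asymp m^n$ for large $n$. Every window of $Cb^n$ sites contains a level-$n$ $A$ dimer with its two blocks. For this dimer $D=\Lambda_*(h_n)^2-J_A^2\lesssim h_n$. By Eq. (3), both parts of Eq. (4) hold with

$$\Phi(L)=L^\sigma,\qquad\sigma=\frac{\ln m}{\ln b}. \tag{12}$$

For $m=1$ we have $\ln(1/h_n)\asymp n$, so the first part of Eq. (4) holds with $\Phi=\ln^2L$. The second part needs a better test vector. Let $\Gamma(h)$ be the maximum of 1 and all entries in the first and last columns of $hG_w$, and let $\xi$ be the first of these columns.

On a $B$ dimer of $w$, the eigenvalue equation and $\Lambda_*>J_A$ give $\xi\lesssim h\Gamma$. Propagating from there to the last site multiplies this by at most $\Gamma$, because Green functions increase with the window. Hence $F(h)=h\,\xi({\rm last})\lesssim h^2\Gamma^2$. For $m=1$ this forces $\Gamma(h_j)\gtrsim h_j^{-1/2}$.

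Now take a level-$n$ dimer with its two blocks. Set $\psi=1$ on the dimer, and solve $(\Lambda_*-T)\psi=0$ in the blocks, with $\psi=0$ outside. Then $\langle\psi,(\Lambda_*-T)\psi\rangle\le2\Lambda_*$. Let $M_j$ be the largest value of $\psi$ on the level-$j$ dimers, so that $M_n=1$.

The two values of $\psi$ on any dimer differ by a factor of at most $\Lambda_*/J_B$. Each level-$(j+1)$ dimer of the window is flanked on both sides by level-$j$ copies of $w$, on which $H_j\psi=0$. Therefore $M_j\gtrsim\Gamma(h_j)M_{j+1}$. With $h_j\le2^{-j}h$ this gives $\|\psi\|\ge M_0\ge e^{cn^2}$, and so $\varepsilon\lesssim e^{-2cn^2}$. Thus

$$\Phi(L)=\ln^2L\qquad(m=1). \tag{13}$$

When the cyclic word $wA$ has a unique longest run of $A$'s, $m$ can be read off from the letters:

$$m=\begin{cases}1+n_B&\text{if the run contains the hole},\\ 1+|n_L-n_R|&\text{otherwise}.\end{cases} \tag{14}$$

Here $n_L$ and $n_R$ count the $B$'s of $w$ to the left and right of the run.

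In the first case all runs in $w$ are shorter than $r$. First-order perturbation theory then puts $b-1-n_B$ of the $\mu_i$ at a distance $\asymp h$ from $\Lambda_\theta$, which gives the result. In the second case the same holds except for the top eigenvalue $\mu_1$. It then suffices to show that

$$\Lambda_\theta-\mu_1\asymp h^{1+2\min(n_L,n_R)}. \tag{15}$$

Let $\varphi$ be the normalized eigenvector for $\mu_1$. It is of order one on the longest run. Applying Eq. (2) at energy $\mu_1$ to the parts of $w$ on either side of the run gives $\varphi({\rm first})\asymp h^{n_L}$ and $\varphi({\rm last})\asymp h^{n_R}$. The vector $\zeta=(T^\theta-\mu_1)\varphi$ is supported on the hole, and $\|\zeta\|\asymp h^{1+\min(n_L,n_R)}$.

Let $Y$ be the compression of $\Lambda_\theta-T^\theta$ to $\varphi^\perp$. The top eigenvalue of $T^\theta$ is isolated by a gap $\asymp h$, and its eigenvector has the same limit as $\varphi$ when $h\to0$. Hence $Y\gtrsim h$, and

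$$\Lambda_\theta-\mu_1=\langle\zeta,Y^{-1}\zeta\rangle\lesssim\|\zeta\|^2/h.$$

Conversely, let $s$ be the normalized symmetric state on the hole. Then $\langle\zeta,Y^{-1}\zeta\rangle\ge|\langle s,\zeta\rangle|^2/\langle s,Ys\rangle$. Here $\langle s,Ys\rangle=\Lambda_\theta-J_A\lesssim h$, and $|\langle s,\zeta\rangle|^2\ge\|\zeta\|^2/2$ because $\cos\theta\ge0$. This proves Eq. (15), and with it Eq. (14).

The words $w=A^{b-m}B^{m-1}$ realize every pair $2\le m<b$, so the exponents $\sigma$ are dense in $(0,1)$. The word $w=BAAB$ has $m=1$. Interchanging its two couplings gives $w=ABBA$, with $m=3$ and $\sigma=\ln3/\ln5$.

***Period-doubling sequence.*** The square of $A\to AB$, $B\to AA$ has $b=4$ and $w=ABA$. If the majority letter carries the larger coupling, Eq. (14) gives $m=2$.

In the opposite case, renaming the letters gives $w=BAB$ and $\theta=\pi/2$. No two $A$ dimers are adjacent, so second-order perturbation theory applies. All $A$ dimers receive the same shift, and they are coupled across each $B$ by $\tau=h^2J_B/[2(J_A^2-J_B^2)]$. Therefore $\Lambda_\theta-\mu_1=|1+i|\,\tau+O(h^3)$, and Eq. (10) again gives $m=2$.

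In both cases $\sigma=1/2$, which proves the law proposed in Ref. [1].

***Three-folding sequence.*** For $A\to ABA$, $B\to ABB$ we have $b=3$ and $w=AB$, or $w=BA$ after renaming the letters. In either case the only run of $A$'s contains the hole. Hence $m=2$ and

$$\sigma=\frac{\ln2}{\ln3}=0.6309\ldots$$

This can be checked on the recursion $\mu'=\mu^3R/e$ of Ref. [1], where $\mu=h/J_A$, $R=J_B/J_A$ and $e=\det(\Lambda-T_w)/J_A^4$. By Eq. (8) the top of the spectrum flows to $\mu=0$, and not to $\mu=\infty$ as stated there. By Eq. (9), $e\simeq(1-R^2)\mu$, so $\mu'\simeq R\mu^2/(1-R^2)$. The field is squared at each step, as for period doubling, but lengths are divided by 3 instead of 4.

***Paper-folding sequences.*** Choose any folding instructions $i_0,i_1,\ldots\in\{A,B\}$ [11]. Set $f_k=i_n$ for $k=2^n(4j+1)$, take the other letter for $k=2^n(4j+3)$, and put $f_0=A$. Constant instructions give the regular sequence studied in Ref. [1].

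We use $b=2$ and call the level-$n$ dimer $k=2^nl$ even or odd according to $l$. The odd dimers carry $A$ and $B$ alternately, and both classes contain $A$'s with bounded gaps in $l$. For $n\ge1$ two kinds of block alternate, differing only in their central letter. Let $p_n$ be the hopping across the block with center $A$, and $q_n$ that across the block with center $B$.

On an even dimer, let $\alpha$ and $\beta$ be the diagonal entries of $H_n$ facing the $p$ block and the $q$ block. Let $\bar\alpha,\bar\beta$ be the corresponding entries on an odd dimer. All four are $\asymp1$. The determinants

$$\delta_n=\alpha\beta-J_A^2,\qquad d_n=\bar\alpha\bar\beta-J_A^2,\qquad e_n=\bar\alpha\bar\beta-J_B^2$$

are positive and bounded, and $e_n\asymp1$.

Eliminating the odd dimers gives

$$p_{n+1}=J_Ap_nq_n/d_n,\qquad q_{n+1}=J_Bp_nq_n/e_n.$$

Hence $q_n<p_n$. With $\gamma_n=p_n^2/d_n$,

$$q_n/p_n\asymp d_{n-1},\qquad p_{n+1}\asymp\gamma_nd_{n-1}. \tag{16}$$

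Each even dimer has one $A$ neighbor and one $B$ neighbor. Call it type I if the $A$ lies across the $p$ block, and type II otherwise. Omitting the index $n$, the new determinants for $A$ dimers of the two types satisfy

$$D_{\rm I}+J_A^2=\Big(\alpha-\frac{p^2\bar\beta}{d}\Big)\Big(\beta-\frac{q^2\bar\alpha}{e}\Big),\qquad D_{\rm II}+J_A^2=\Big(\alpha-\frac{p^2\bar\beta}{e}\Big)\Big(\beta-\frac{q^2\bar\alpha}{d}\Big).$$

The two types are the parity classes at level $n+1$. To the right of an even level-$(n+1)$ dimer, the level-$n$ block has center $i_{n-1}$ and the next level-$n$ dimer carries $i_n$. Thus $(\delta_{n+1},d_{n+1})$ equals $(D_{\rm I},D_{\rm II})$ if $i_n=i_{n-1}$, and $(D_{\rm II},D_{\rm I})$ otherwise.

All four factors above are diagonal entries of $H_{n+1}$, and so are positive. Expanding them and using Eq. (16), we obtain

$$\delta_n-D_{\rm I}\asymp\gamma_n,\qquad p_n^2\lesssim\delta_n-D_{\rm II}\lesssim\gamma_n\omega_n,\qquad\omega_n=d_n+d_{n-1}^2. \tag{17}$$

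In particular $\delta_n-\delta_{n+1}\gtrsim p_n^2$, so $p_n\to0$ for all couplings.

The inter-dimer part of $H_n$ has norm $p_n$, and $0$ is in the spectrum of $H_n$. This requires $\min(\delta_n,d_n)\lesssim p_n$. If the decreasing sequence $\delta_n$ has a positive limit, then $d_n\to0$. If its limit is zero, the same follows from $d_{n+1}<\delta_n$. So $\omega_n\to0$ in every case.

For large $n$, Eq. (17) now gives $D_{\rm I}<D_{\rm II}$, and therefore $D_{\rm I}\lesssim p_{n+1}=o(\gamma_n)$. Equation (17) then shows that $\delta_n\asymp\gamma_n$. At the next level this says $D_{\rm I}D_{\rm II}=\delta_{n+1}d_{n+1}\asymp p_{n+1}^2$. Combining these facts with Eq. (16),

$$D_{\rm II}=\delta_n[1-O(\omega_n)],\qquad D_{\rm I}\asymp\delta_nd_{n-1}^2. \tag{18}$$

Taking logarithms leads us to define integers by $U_1=V_1=V_0=1$ and

$$(U_{n+1},V_{n+1})=\begin{cases}(U_n+2V_{n-1},\;U_n),&i_n=i_{n-1},\\ (U_n,\;U_n+2V_{n-1}),&i_n\ne i_{n-1},\end{cases}\qquad \Phi(2^n)=K_n=U_n+V_n+V_{n-1}, \tag{19}$$

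with $\Phi$ interpolated linearly. Put $u_n=\ln(1/\delta_n)$ and $v_n=\ln(1/d_n)$. We claim that, for large $n$,

$$u_n+v_n+v_{n-1}\asymp K_n. \tag{20}$$

By Eq. (18), $(u_n,v_n)$ obeys the recursion (19) with an error $O(1)$ in the entry $u_n+2v_{n-1}$ and a nonnegative error $O(\omega_n)$ in the other entry. The latter errors are summable. Indeed, for large $n$ we have $d_{n+1}\le2(\delta_n-\delta_{n+1})$ when $i_n=i_{n-1}$, and $d_{n+1}\le d_{n-1}/2$ otherwise. Adding $C+C\sum_{j\ge n}\omega_j$ to both $u_n$ and $v_n$ thus gives a subsolution of the monotone recursion (19). This proves the upper bound in Eq. (20).

If $i_n=i_{n-1}$ infinitely often, both $u_n$ and $v_n$ tend to infinity. Then $(u_n-C,v_n-C)$ is an eventually positive supersolution, which proves the lower bound. Otherwise $U_n$ is eventually constant and $K_n\asymp2^{n/2}$. In that case the lower bound follows from $v_{n+1}\ge2v_{n-1}-C$ and $v_n\to\infty$.

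Equation (19) implies directly that

$$K_n<K_{n+1}\le2K_n,\qquad K_{n+2}=2K_n+U_{n+1},\qquad K_{n+3}\le K_{n+2}+2K_n, \tag{21}$$

with equality in the last relation for constant instructions. So $\Phi$ has the required regularity, and $\sum_{j\le n}K_j\lesssim K_n$.

Since $q_{n+1}\asymp\delta_nd_nd_{n-1}$, Eq. (20) gives the first part of Eq. (4). Every window of $C2^n$ sites contains $A$ dimers of both parities at levels $n$ and $n-1$, together with their blocks. By Eq. (3), $\varepsilon\lesssim(\delta_nd_nd_{n-1})^{1/3}$, which gives the second part. Equation (1) therefore holds for every folding sequence.

For the regular sequence, Eq. (21) gives $K_n\asymp\rho^n$, so

$$\sigma=\frac{\ln\rho}{\ln2}=0.7618\ldots,\qquad\Delta(t)\asymp(\ln t)^{1.3127\ldots}.$$

The same relations give $2^{n/2}\lesssim K_n\lesssim\rho^n$ for arbitrary instructions. The regular sequence is thus one extreme. Alternating instructions give the other, $\sigma=1/2$. The instructions $AABBAABB\ldots$ produce a Jordan block in Eq. (19), and $\Phi(L)\asymp\sqrt L\ln L$.

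These results separate the DW from the IM more sharply than was expected. In all the sequences considered, the summed fluctuations of the couplings grow at most logarithmically, so their wandering exponent is $\Omega=0$. Luck's criterion [3] correctly makes them relevant for the walk, but it cannot determine the new exponent. In contrast with the law $(\ln t)^{1/\Omega}$ for diffusion in aperiodic environments with $\Omega>0$ [12], $\sigma$ depends on the order of the letters and takes a dense set of values at fixed $\Omega$. For folding sequences, and whenever Eq. (14) applies, it is independent of the couplings as long as $J_A>J_B$, whereas the Ising anisotropy exponents of Ref. [1] vary continuously.

The value $\ln\rho/\ln2$ is exactly half the dimension of the boundary of the dragon curve, which is traced by the same regular folding sequence [13]. We have not established a geometric reason for this equality. The constants in Eq. (1), and general substitutions whose images differ in several positions, also remain open.

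---

[1] F. Iglói and L. Turban, Phys. Rev. Lett. **77**, 1206 (1996); cond-mat/9606118.

[2] F. Iglói, L. Turban, D. Karevski and F. Szalma, Phys. Rev. B **56**, 11031 (1997); cond-mat/9708160.

[3] J. M. Luck, J. Stat. Phys. **72**, 417 (1993).

[4] J. Hermisson, U. Grimm and M. Baake, J. Phys. A **30**, 7315 (1997); cond-mat/9706106.

[5] C. L. Henley and R. Lipowsky, Phys. Rev. Lett. **59**, 1679 (1987); A. Garg and D. Levine, *ibid.* **59**, 1683 (1987).

[6] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[7] J. Bellissard, A. Bovier and J.-M. Ghez, Commun. Math. Phys. **135**, 379 (1991); Q. Liu, Y. Qu and X. Yao, *The spectrum of period-doubling Hamiltonian*, Commun. Math. Phys. (2022).

[8] Q. Liu, Y. Qu and X. Yao, arXiv:1512.08011.

[9] M. Baake and U. Grimm, *Aperiodic Order*, Vol. 1 (Cambridge University Press, 2013), Chap. 4.

[10] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Chap. II. The eigenvalues of a Hermitian matrix depending analytically on a real parameter can be labeled so as to be analytic in it.

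[11] M. Dekking, M. Mendès France and A. van der Poorten, Math. Intelligencer **4**, 130 (1982).

[12] F. Iglói, D. Karevski and H. Rieger, Eur. Phys. J. B **5**, 613 (1998).

[13] A. Chang and T. Zhang, J. Recreational Math. **30**, 9 (1999); see also H. Verrill, arXiv:2407.17326.
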